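\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\s}{\mathfrak s}
\newcommand{\m}{\mathfrak m}
\newcommand{\rad}{\mathfrak r}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{An elementary proof of the Liouville theorem for Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cowling and Ottazzi that a conformal map of a domain in a Carnot group is affine, unless the group is the Iwasawa group of a simple Lie group $S$ of real rank one, in which case the map comes from an element of $S$. The two main steps both follow from the vanishing of the trace of a commutator. Maps of class $C^1$ are treated directly.
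\end{abstract}

\maketitle

\section{Introduction}

By Liouville's theorem, a conformal map of a domain in $\R^n$, where $n\ge3$, is a M\"obius transformation. Sub-Riemannian conformal geometry came to prominence through the boundaries of rank one symmetric spaces, in the rigidity theorems of G.~D.~Mostow \cite{Mostow} and P.~Pansu \cite{Pansu}. A.~Kor\'anyi and H.~M.~Reimann \cite{KR} extended Liouville's theorem to the Heisenberg group. For a general Carnot group, L.~Capogna and M.~G.~Cowling \cite{CC} proved that $1$-quasiconformal maps are smooth, and A.~Ottazzi and B.~Warhurst \cite{OW} deduced from the prolongation theory of N.~Tanaka \cite{Tanaka} that the conformal vector fields span a space of finite dimension. Cowling and Ottazzi \cite{CO} then determined all the conformal maps. The algebraic part of their result was found independently by T.~Yatsui (see \cite[Section 1]{AMS}); related results on prolongations, which also use Tanaka's finiteness criterion and Levi decompositions, are in \cite[Section 2]{AMS} and \cite{Kruglikov}.

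The proof in \cite{CO} rests on the finiteness theorem of \cite{OW,Tanaka}, the classification of isometries of Carnot groups \cite{LO}, a graded Levi--Malcev theorem \cite{MN}, and, for Iwasawa groups, an argument from \cite{CDKR}. For maps that are only $C^1$, a regularity theorem such as that of \cite{CC} is needed as well. In this paper, we prove the theorem without any of these. One trace computation shows that the algebra of conformal vector fields is finite-dimensional. A second shows that the null space of its Killing form is either the algebra of translations or zero, and these are the two cases of the theorem. Regularity comes from Bernoulli's inequality. Besides calculus and linear algebra, we use only the classical facts about semisimple Lie algebras recalled in Section 2.

Several ideas are borrowed. Studying a map through the automorphism that it induces on vector fields is the method of \cite{CDKR,OW,CO}. The reduction of finiteness to the centraliser of the derived algebra is Tanaka's \cite[Section 11]{Tanaka}, though we prove it directly. Proving regularity by differentiating a conjugated flow goes back to J.~Sarvas and Z.~Liu (see \cite{Liu,AT}), and A.~D.~Austin \cite{Austin} and J.~Lelmi \cite{Lelmi} mollified weak contact fields to treat $C^1$ contact maps of rigid groups. What we add are the trace arguments in Lemma \ref{lem:trace} and Theorem \ref{thm:algebra}, and the inequality \eqref{eq:Bernoulli}, which linearises conformality without second derivatives.

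Section 2 fixes notation and describes Iwasawa groups. Section 3 determines the conformal vector fields. In Section 4, we pass from vector fields to maps, and state and prove the theorem.

\section{Carnot groups and Iwasawa groups}

\subsection{Carnot groups}
A \emph{Carnot group} is a connected, simply connected Lie group $G$, together with a decomposition $\g=\g_{-1}\oplus\dots\oplus\g_{-s}$ of its Lie algebra and an inner product $\ip{\cdot}{\cdot}$ on $\g_{-1}$. We require that $[\g_{-1},\g_{-j}]=\g_{-j-1}$ for all $j\geq 1$, where $\g_{-s}\neq\{0\}$ and $\g_{-j}=\{0\}$ if $j>s$. As in \cite{CO}, we always assume that $\dim G\ge3$. The letter $\Omega$ stands for a nonempty connected open subset of $G$.

We work in exponential coordinates, in which the group law is polynomial and Lebesgue measure is a Haar measure. The dilation $\delta_t$ multiplies $\g_{-j}$ by $t^j$, and its determinant is $t^Q$, where $Q=\sum_j j\dim\g_{-j}$. Let $E$ be the vector field with flow $\delta_{e^t}$.

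For $X\in\g$, let $\tilde X$ be the left-invariant field equal to $X$ at the identity $e$, and let $\breve X$ be the right-invariant field equal to $-X$ at $e$. Both $X\mapsto\tilde X$ and $X\mapsto\breve X$ preserve brackets. A vector field on $G$ commutes with every $\tilde X$ exactly when it is right-invariant, and with every $\breve X$ exactly when it is left-invariant.

We use the left translations $L_p$ to identify all tangent spaces with $\g$. Then a vector field $V$ is a $\g$-valued function $v$, and the differential $f_*(p)$ of a map is an endomorphism of $\g$. A polynomial vector field $V$ has \emph{degree} $k$ if $[E,V]=kV$; equivalently, for each $j$, the $\g_{-j}$-component of $v$ is homogeneous of degree $k+j$ under dilations. If $X\in\g_{-j}$, then $\tilde X$ and $\breve X$ have degree $-j$.

\subsection{Conformal maps}
An automorphism of $G$ or $\g$ is \emph{conformal}, with factor $\lambda>0$, if it preserves $\g_{-1}$ (and hence every $\g_{-j}$) and multiplies lengths in $\g_{-1}$ by $\lambda$. A \emph{conformal affine map} is a conformal automorphism followed by a left translation. A $C^1$ map $f:\Omega\to G$ is \emph{conformal} if, for each $p\in\Omega$, the Pansu derivative
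\[
q\mapsto\lim_{t\to0^+}\delta_t^{-1}\bigl(f(p)^{-1}f(p\,\delta_tq)\bigr)
\]
exists and is a conformal automorphism. We write $\lambda_f(p)$ for its factor.

\begin{lemma}\label{lem:Jacobian}
If $f$ is conformal, then $f_*(p)$ preserves $\g_{-1}$ and multiplies lengths there by $\lambda_f(p)$, and $|\det f_*(p)|=\lambda_f(p)^Q$. In particular, $f$ is a local $C^1$ diffeomorphism.
\end{lemma}

\begin{proof}
We may assume that $p=f(p)=e$. Let $T$ be the Pansu derivative at $e$, which is linear in our coordinates. If $Y\in\g_{-j}$, then $f(t^jY)=t^jf_*(e)Y+o(t^j)$, while $\delta_t^{-1}f(t^jY)\to TY$. So the $\g_{-k}$-component of $f_*(e)Y$ is $0$ if $k>j$ and is $TY$ if $k=j$. Thus $f_*(e)$ is block triangular, with the same diagonal blocks as $T$. The automorphism $\delta_{\lambda_f(e)}^{-1}T$ is orthogonal on $\g_{-1}$, which generates $\g$. Its integer powers are therefore bounded, and its determinant is $\pm1$.
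\end{proof}

\subsection{Iwasawa groups}\label{sec:Iwasawa}
The following facts are classical; see \cite[Chapters III, VI and IX]{Helgason} and \cite{Mostow,Pansu}. A real Lie algebra $\s$ is semisimple if and only if its Killing form $B$ is nondegenerate. In that case, every $E\in\s$ for which $\ad E$ is diagonalisable over $\R$ satisfies $\theta E=-E$ for some Cartan involution $\theta$. The form $b(X,Y)=-B(X,\theta Y)$ is an inner product on $\s$. The real rank of $\s$ is the dimension of any maximal abelian subspace of the $(-1)$-eigenspace of $\theta$.

Let $\s$ be simple of real rank one. Take $E\ne0$ with $\theta E=-E$, scaled so that the least positive eigenvalue of $\ad E$ is $1$. Then $\s=\s_{-2}\oplus\dots\oplus\s_2$, where $\s_k$ is the $k$-eigenspace of $\ad E$. The $B$-orthogonal complement $\m$ of $E$ in $\s_0$ is fixed pointwise by $\theta$. Put
\[
S=\Aut(\s),\qquad N=\exp\ad(\s_{-1}+\s_{-2}),\qquad \q=\s_0+\s_1+\s_2,
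\]
and let $P$ be the stabiliser of $\q$ in $S$, so that $S/P$ is the set of subalgebras $\sigma\q$ with $\sigma\in S$. By the Bruhat decomposition, $n\mapsto n\q$ is an analytic diffeomorphism from $N$ onto the complement of one point $\infty$ in $S/P$. With any positive multiple of $b$ on $\s_{-1}$, the group $N$ is a Carnot group. Each $\sigma\in S$ is conformal on $N\setminus\{\sigma^{-1}\infty\}$; this reflects the fact that $P$ acts on $(\s_{-1}+\q)/\q$ by similarities. We call this Carnot group the \emph{Iwasawa group of $S$}.

The next lemma, a weak form of a theorem of B.~Kostant, will identify the inner product.

\begin{lemma}\label{lem:metric}
An inner product on $\s_{-1}$ for which $\ad\m$ is skew-symmetric is a multiple of $b$.
\end{lemma}

\begin{proof}
Write it as $b(R\,\cdot,\cdot)$; then $R$ is $b$-symmetric and commutes with $\ad\s_0$. Suppose that $X$ and $Y$ are eigenvectors of $R$ with different eigenvalues. Then $B(D,[X,\theta Y])=-b([D,X],Y)=0$ for all $D\in\s_0$, so $[X,\theta Y]=0$. The element $[Y,\theta Y]$ of $\s_0$ is negated by $\theta$, so it equals $cE$, where $cB(E,E)=b(Y,Y)>0$. Hence $[\theta Y,[Y,X]]=cX$ and $c>0$. But the $b$-adjoint of $\ad\theta Y$ is $-\ad Y$, so $c\,b(X,X)=-b([Y,X],[Y,X])\le0$, a contradiction.
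\end{proof}

\section{Conformal vector fields}

Let $V$ be a vector field on $\Omega$, given by $v:\Omega\to\g$. For $X\in\g_{-1}$, the field $[V,\tilde X]$ is given by the function $A_VX=[v,X]-\tilde Xv$. We call $V$ \emph{conformal} if there is a scalar function $\mu$ such that
\begin{equation}\label{eq:conformal}
A_VX\in\g_{-1}\quad\text{and}\quad\ip{A_VX}{X}=\mu\,\ip XX\qquad\forall X\in\g_{-1}.
\end{equation}
If $V$ is merely continuous, then $A_VX$ and $\mu$ are understood as distributions.

For smooth $V$, condition \eqref{eq:conformal} says that $\mathcal L_V\gamma=2\mu\gamma$, where $\mathcal L$ is the Lie derivative and $\gamma=\sum_i\tilde X_i\otimes\tilde X_i$, summed over an orthonormal basis of $\g_{-1}$. By Lemma \ref{lem:Jacobian}, a smooth conformal diffeomorphism multiplies $\gamma$ by a positive function. So the smooth conformal fields form a Lie algebra, they are preserved by smooth conformal diffeomorphisms, and they include the generators of smooth conformal flows.

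Let $\p$ be the Lie algebra of polynomial conformal fields on $G$; it contains $E$ and every $\breve X$. If $V$ has degree $k$, then the $\g_{-j}$-component of $A_VX$ is homogeneous of degree $k+j-1$. Thus \eqref{eq:conformal} splits according to degree, and every homogeneous term in the Taylor series at $e$ of a smooth conformal field lies in $\p$. In particular, $\p=\bigoplus_{k\ge-s}\p_k$, where the space $\p_k$ of elements of degree $k$ is finite-dimensional. We identify $X$ with $\breve X$, and so regard $\g$ as a subalgebra of $\p$.

\begin{lemma}\label{lem:graded}
The algebra $\p$ has the following properties.
\begin{enumerate}[(i)]
\item If $k<0$, then $\p_k=\g_k$. The elements of $\p$ that vanish at $e$ are those of $\q=\sum_{k\ge0}\p_k$.
\item If $U\in\q$ and $[U,\g_{-1}]=\{0\}$, then $U=0$.
\item $\p_0=\R E\oplus\m$, where $\m$ consists of the elements of $\p_0$ that act skew-symmetrically on $\g_{-1}$. Each $\p_k$ has an inner product for which $\ad\m$ is skew-symmetric.
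\end{enumerate}
\end{lemma}

\begin{proof}
If $V\in\p_k$ and $k<0$, then $A_VX$ takes values in $\g_{-1}$, so it is a homogeneous polynomial of negative degree, and is zero. Since $\g_{-1}$ generates $\g$, the field $V$ commutes with all left-invariant fields, and lies in $\g$. Fields of nonnegative degree vanish at $e$, and nonzero elements of $\g$ do not. This proves (i). In (ii), the field $U$ commutes with $\g$, so it is left-invariant, and it vanishes at $e$.

Take $D\in\p_0$ and $X\in\g_{-1}$. Both $D$ and $\breve X+\tilde X$ vanish at $e$, hence so does their bracket. It follows that $\ad D$ acts on $\g_{-1}$ as $A_D(e)$, which is a scalar plus a skew-symmetric map. As $\ad E=-I$ on $\g_{-1}$, we get $\p_0=\R E\oplus\m$. The bracket gives $\m$-equivariant surjections $\g_{-1}\otimes\g_{k}\to\g_{k-1}$ when $k<0$ and, by (ii), injections $\p_k\to\operatorname{Hom}(\g_{-1},\p_{k-1})$ when $k\ge0$. These produce the inner products inductively, starting from $\g_{-1}$.
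\end{proof}

By (iii), if $D\in cE+\m$ and $\mathfrak v$ is an $\ad D$-invariant subspace of $\p_k$, then
\begin{equation}\label{eq:trace}
\tr(\ad D|_{\mathfrak v})=ck\dim\mathfrak v .
\end{equation}

To bound the dimension of $\p$, we use a graded version of the familiar fact that $xy-yx=I$ is impossible for matrices.

\begin{lemma}\label{lem:trace}
Let $C=\bigoplus_{k\ge-s}C_k$, where each $C_k$ is a finite-dimensional real vector space. Let $x$ and $y$ be homogeneous operators on $C$ of negative degree, both commuting with $z=xy-yx$. If $\ker z$ is finite-dimensional, then so is $C$.
\end{lemma}

\begin{proof}
Let $-d$ be the degree of $z$. For large $k$, the map $z:C_{k+d}\to C_k$ is injective. Dimensions cannot decrease indefinitely, so there is $n$ such that this map is bijective for all $k\ge n$. Consider
\[
F=\Bigl\{c\in\prod_kC_k: zc=c\Bigr\}.
\]
The equations $c_k=zc_{k+d}$ determine $c$ from the components $c_n,\dots,c_{n+d-1}$, which are arbitrary. So $F\cong C_n\oplus\dots\oplus C_{n+d-1}$. The operators $x$ and $y$ preserve $F$, and $xy-yx=I$ there. Taking traces gives $\dim F=0$, whence $C_k=\{0\}$ for all $k\ge n$.
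\end{proof}

\begin{lemma}\label{lem:finite}
The algebra $\p$ is finite-dimensional.
\end{lemma}

\begin{proof}
List bases of $\g_{-s},\dots,\g_{-2}$, in this order, as $Z_1,\dots,Z_r$, choosing each $Z_i$ to be a bracket of two homogeneous elements of $\g$. Then $[\g,Z_i]$ lies in the span of $Z_1,\dots,Z_{i-1}$. Let $C^i$ be the centraliser of $Z_1,\dots,Z_i$ in $\p$, so that $C^0=\p$. Each $C^i$ is graded and $\ad\g$-invariant. On $C^{i-1}$, the operator $\ad Z_i$ commutes with $\ad\g$, and its kernel is $C^i$. By Lemma \ref{lem:trace}, applied $r$ times, it suffices to show that the centraliser $C=C^r$ of $[\g,\g]$ is finite-dimensional.

Take $U\in C\cap\p_2$, and define a form on $\g_{-1}$ by
\[
\tau(W,X,Y,Z)=\ip{[[[U,W],X],Y]}{Z}.
\]
It is symmetric in $W$, $X$ and $Y$, because the operators in $\ad\g$ commute on $C$. We have $[[U,W],X]\in-\beta(W,X)E+\m$ for a symmetric bilinear form $\beta$, and so
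\[
\tau(W,X,Y,Z)+\tau(W,X,Z,Y)=2\beta(W,X)\ip YZ .
\]
We claim that $\beta=0$. If $s\ge2$, this follows from \eqref{eq:trace}, as $[[U,W],X]$ annihilates $\g_{-2}$. If $s=1$, then for orthonormal $X$ and $Y$,
\[
\beta(X,X)=\tau(X,Y,X,Y)=-\tau(X,Y,Y,X)=-\beta(Y,Y).
\]
Every unit vector belongs to an orthonormal triple, as $\dim G\ge3$, and the claim again follows.

Thus $\tau$ is symmetric in its second and third arguments and skew in its third and fourth, which forces $\tau=0$. By Lemma \ref{lem:graded}(ii), $U=0$. The same lemma now gives $C\cap\p_k=\{0\}$ for all $k\ge2$, by induction.
\end{proof}

\begin{lemma}\label{lem:local}
Every continuous conformal vector field on $\Omega$ is the restriction of a unique element of $\p$.
\end{lemma}

\begin{proof}
Suppose first that the field $v$ is smooth. If $e\in\Omega$, then the Taylor series of $v$ at $e$ is an element of $\p$, by Lemma \ref{lem:finite}. Left translations preserve $\p$ and \eqref{eq:conformal}, so at each point of $\Omega$, the field $v$ agrees to infinite order with some element of $\p$. The elements of $\p$ are polynomials of ordinary degree at most $n$, say. Hence all partial derivatives of $v$ of order $n+1$ vanish on $\Omega$. So $v$ is a polynomial, and it lies in $\p$.

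In general, put $v_\epsilon(p)=\int\eta_\epsilon(q)\,v(q^{-1}p)\,dq$, where $(\eta_\epsilon)$ is a smooth approximate identity with shrinking supports. Condition \eqref{eq:conformal} is linear and left-invariant. So on any ball with compact closure in $\Omega$, the fields $v_\epsilon$ are smooth and conformal for small $\epsilon$, and they converge uniformly to $v$. They lie in the restriction of $\p$ to the ball, which is finite-dimensional and hence closed. Thus $v$ is smooth, and the first case applies.
\end{proof}

\begin{theorem}\label{thm:algebra}
Let $\rad$ be the null space of the Killing form $B$ of $\p$.
\begin{enumerate}[(i)]
\item If $\p_1=\{0\}$, then $\p=\g+\p_0$ and $\rad=\g$.
\item If $\p_1\neq\{0\}$, then $\p$ is simple of real rank one, and $G$ is the Iwasawa group of $\Aut(\p)$.
\end{enumerate}
Conversely, if $G$ is the Iwasawa group of $\Aut(\s)$, then $\p=\s$.
\end{theorem}

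\begin{proof}
We have $B(\p_j,\p_k)=\{0\}$ unless $j+k=0$, and $\rad$ is a graded ideal. By Lemma \ref{lem:graded}, $B$ is negative definite on $\m$, while $B(E,\m)=\{0\}$ and $B(E,E)>0$. Hence $\rad\cap\p_0=\{0\}$. By Lemma \ref{lem:graded}(ii) and induction, $\rad\cap\p_k=\{0\}$ for all $k\ge0$, that is, $\rad\subseteq\g$. If $\p_1=\{0\}$, then likewise $\p_k=\{0\}$ for all $k>0$, so $\g\subseteq\rad$. This proves (i).

Now suppose that $U\in\p_1\setminus\{0\}$. As $U\notin\rad$, there is $X\in\g_{-1}$ with $B(U,X)\ne0$. Let $[U,X]\in cE+\m$. Then $c\ne0$, because
\[
cB(E,E)=B(E,[U,X])=B([E,U],X)=B(U,X).
\]
Both $\ad U$ and $\ad X$ preserve $\rad$, so their commutator has trace zero there. By \eqref{eq:trace},
\[
0=\tr\bigl(\ad[U,X]|_{\rad}\bigr)=c\sum_{k<0}k\dim(\rad\cap\p_k).
\]
Therefore $\rad=\{0\}$, and $\p$ is semisimple.

Take a Cartan involution $\theta$ with $\theta E=-E$. An abelian subspace of its $(-1)$-eigenspace that contains $E$ lies in $\p_0$, and $B$ is positive definite on it. It thus meets $\m$ trivially, and equals $\R E$. So $\p$ has real rank one. Consequently $\p$ has just one noncompact simple ideal, which contains $E$ and hence $\g$. The other simple ideals commute with $E$ and $\g$, so there are none, by Lemma \ref{lem:graded}(ii). By Lemma \ref{lem:metric}, the inner product on $\g_{-1}$ is a multiple of $b$. This proves (ii).

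Finally, let $G$ be the Iwasawa group of $\Aut(\s)$. Send $Y\in\s$ to the generator of the conformal flow $\exp(-t\ad Y)$ on $G$, which lies in $\p$ by Lemma \ref{lem:local}. This homomorphism is the identity on $\g$ and sends $E$ to $E$. It is injective because $\s$ is simple, so $\s_k\subseteq\p_k$ for all $k$, and (ii) applies. For $k>0$, the two Killing forms give $\dim\p_k=\dim\g_{-k}=\dim\s_k$. So $\s$ contains every $\p_k$ with $k\ne0$. The subalgebra that these spaces generate is an ideal of the simple algebra $\p$, whence $\s=\p$.
\end{proof}

\section{Conformal mappings}

We first attach an automorphism of $\p$ to each conformal map. For smooth maps this is immediate from Lemma \ref{lem:local}, and the proof below is mainly concerned with smoothness.

\begin{lemma}\label{lem:induced}
If $f:\Omega\to G$ is conformal, then $f$ is smooth, and there is $\sigma\in\Aut(\p)$ such that
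\begin{equation}\label{eq:induced}
f_*(V_p)=(\sigma V)_{f(p)}\qquad\forall V\in\p\quad\forall p\in\Omega .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $f$ is injective. Take $U\in\g$, and consider the continuous field $V=f_*\breve U$ on $f(\Omega)$ and the maps $\psi_t=f\circ L_{\exp(-tU)}\circ f^{-1}$. On compact subsets of $f(\Omega)$, as $t\to0$, we have $\psi_t\to\mathrm{id}$ in $C^1$ and $(\psi_t-\mathrm{id})/t\to V$ uniformly. By Lemma \ref{lem:Jacobian} and the chain rule, $(\psi_t)_*$ preserves $\g_{-1}$ and multiplies lengths there by a function $\lambda_t$, and $|\det(\psi_t)_*|=\lambda_t^Q$.

For $X\in\g_{-1}$, we have the following limits of distributions:
\begin{equation}\label{eq:limits}
\frac{\lambda_t^Q-1}{t}\to\Div V
\qquad\text{and}\qquad
\frac{(\psi_t)_*X-X}{t}\to-A_VX .
\end{equation}
The first holds because $\int\varphi\,\lambda_t^Q=\int\varphi\circ\psi_{-t}$ for test functions $\varphi$. For the second, note that if $u$ and $w$ are smooth functions, then
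\[
\frac{\psi_t^*(u\,dw)-u\,dw}{t}
=\frac{u\circ\psi_t-u}{t}\,d(w\circ\psi_t)+u\,d\Bigl(\frac{w\circ\psi_t-w}{t}\Bigr),
\]
which tends to $(Vu)\,dw+u\,d(Vw)=\mathcal L_V(u\,dw)$ as a distribution. Apply this to the $\g$-valued form $\omega$ that identifies tangent spaces with $\g$, for which $(\psi_t^*\omega)(\tilde X)=(\psi_t)_*X$ and $(\mathcal L_V\omega)(\tilde X)=-A_VX$.

The second limit shows that $A_VX$ takes values in $\g_{-1}$. If $X$ is a unit vector, then by the Cauchy--Schwarz and Bernoulli inequalities,
\begin{equation}\label{eq:Bernoulli}
\ip{(\psi_t)_*X-X}{X}\le\lambda_t-1\le\frac{\lambda_t^Q-1}{Q}.
\end{equation}
Divide by $t$, and let $t$ tend to $0$, first from above and then from below. By \eqref{eq:limits}, we obtain two opposite inequalities, so $-\ip{A_VX}{X}=Q^{-1}\Div V$. Thus $V$ is conformal, and it is polynomial by Lemma \ref{lem:local}.

In coordinates, $\breve Uf=V\circ f$, and the fields $\breve U$ span every tangent space. So if $f$ is $C^k$, then so are its first derivatives, and $f$ is smooth by induction. Now $f_*$ carries smooth conformal fields to smooth conformal fields, and preserves brackets. By Lemma \ref{lem:local}, it defines an injective homomorphism $\sigma:\p\to\p$, which is onto by Lemma \ref{lem:finite}.

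In general, $f$ is locally injective. The automorphisms obtained from overlapping open sets coincide, since a polynomial is determined by its values on an open set. As $\Omega$ is connected, a single $\sigma$ serves everywhere.
\end{proof}

\begin{theorem}[Cowling and Ottazzi]\label{thm:main}
Suppose that $G$ is a Carnot group of dimension at least $3$, that $\Omega\subseteq G$ is open and connected, and that $f:\Omega\to G$ is conformal.
\begin{enumerate}[(i)]
\item If $G$ is not an Iwasawa group, then $f$ agrees on $\Omega$ with a conformal affine map of $G$.
\item If $G$ is the Iwasawa group of $S$, then $f$ agrees on $\Omega$ with an element of $S$, acting on $S/P=G\cup\{\infty\}$.
\end{enumerate}
Hence $f$ has an analytic conformal extension to $G$ in case (i), and to $G$ or to the complement of one point of $G$ in case (ii).
\end{theorem}

\begin{proof}
Composing with left translations, we may assume that $e\in\Omega$ and $f(e)=e$. Let $\sigma$ be as in Lemma \ref{lem:induced}.

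In case (i), Theorem \ref{thm:algebra} shows that $\g$ is the null space of the Killing form of $\p$, so $\sigma\g=\g$. Let $T$ be the automorphism of $G$ with differential $\sigma|_\g$. By \eqref{eq:induced}, the map $h=T^{-1}\circ f$ preserves each right-invariant field, and so commutes locally with left translations. Thus $p^{-1}h(p)$ is locally constant, and therefore equal to $e$ throughout $\Omega$. So $f=T$ on $\Omega$, and $T$ is conformal by Lemma \ref{lem:Jacobian}.

In case (ii), Theorem \ref{thm:algebra} shows that $S=\Aut(\p)$, so $\sigma\in S$. The point $p=\exp X$ of $G$ corresponds in $S/P$ to the subalgebra $e^{\ad X}\q=(L_p)_*\q$. By Lemma \ref{lem:graded}(i), this is the subalgebra $\q_p$ of fields in $\p$ that vanish at $p$. Since $f_*(p)$ is invertible, \eqref{eq:induced} gives
\[
\sigma\q_p=\q_{f(p)}\qquad\forall p\in\Omega,
\]
which says that $f$ is the action of $\sigma$. This action is analytic and conformal on $G\setminus\{\sigma^{-1}\infty\}$.
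\end{proof}

\begin{remarks}
The inner product is part of the Carnot structure, so a Heisenberg group with an inner product that is not of the kind in Section \ref{sec:Iwasawa} falls under case (i). In case (ii), $S$ must be allowed to be disconnected, as the reflections of $\R^n$ show. Since $1$-quasiconformal maps are smooth and conformal \cite{CC}, the theorem applies to them too; this is the only statement for which we need \cite{CC}.
\end{remarks}

\begin{thebibliography}{99}

\bibitem{AMS} D.~Alekseevsky, A.~Medvedev and J.~Slov\'ak, \emph{Constant curvature models in sub-Riemannian geometry}, arXiv:1712.10278.

\bibitem{Austin} A.~D.~Austin, \emph{The contact mappings of a flat $(2,3,5)$-distribution}, arXiv:2006.03464.

\bibitem{AT} A.~D.~Austin and J.~T.~Tyson, \emph{A new proof of the $C^\infty$ regularity of $C^2$ conformal mappings on the Heisenberg group}, Colloq. Math. \textbf{150} (2017), no.~2; arXiv:1701.03182.

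\bibitem{CC} L.~Capogna and M.~Cowling, \emph{Conformality and $Q$-harmonicity in Carnot groups}, Duke Math. J. \textbf{135} (2006), 455--479.

\bibitem{CDKR} M.~Cowling, F.~De~Mari, A.~Kor\'anyi and H.~M.~Reimann, \emph{Contact and conformal maps in parabolic geometry.~I}, Geom. Dedicata \textbf{111} (2005), 65--86.

\bibitem{CO} M.~G.~Cowling and A.~Ottazzi, \emph{Conformal maps of Carnot groups}, Ann. Acad. Sci. Fenn. Math. \textbf{40} (2015), 203--213; arXiv:1312.6423.

\bibitem{Helgason} S.~Helgason, \emph{Differential Geometry, Lie Groups, and Symmetric Spaces}, Academic Press, 1978.

\bibitem{KR} A.~Kor\'anyi and H.~M.~Reimann, \emph{Quasiconformal mappings on the Heisenberg group}, Invent. Math. \textbf{80} (1985), 309--338.

\bibitem{Kruglikov} B.~Kruglikov, \emph{Prolongation rigidity of sub-free Lie algebras}, arXiv:2603.01643.

\bibitem{LO} E.~Le~Donne and A.~Ottazzi, \emph{Isometries of Carnot groups and sub-Finsler homogeneous manifolds}, J. Geom. Anal. \textbf{26} (2016), 330--345.

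\bibitem{Lelmi} J.~Lelmi, \emph{On the smoothness of $C^1$-contact maps in $C^\infty$-rigid Carnot groups}, arXiv:2006.06772.

\bibitem{Liu} Z.~Liu, \emph{Another proof of the Liouville theorem}, Ann. Acad. Sci. Fenn. Math. \textbf{38} (2013), 327--340.

\bibitem{MN} C.~Medori and M.~Nacinovich, \emph{The Levi--Malcev theorem for graded CR Lie algebras}, in: Recent Advances in Lie Theory, Heldermann, 2002.

\bibitem{Mostow} G.~D.~Mostow, \emph{Strong Rigidity of Locally Symmetric Spaces}, Ann. of Math. Studies 78, Princeton University Press, 1973.

\bibitem{OW} A.~Ottazzi and B.~Warhurst, \emph{Contact and $1$-quasiconformal maps on Carnot groups}, J. Lie Theory \textbf{21} (2011), 787--811.

\bibitem{Pansu} P.~Pansu, \emph{M\'etriques de Carnot--Carath\'eodory et quasiisom\'etries des espaces sym\'etriques de rang un}, Ann. of Math. (2) \textbf{129} (1989), 1--60.

\bibitem{Tanaka} N.~Tanaka, \emph{On differential systems, graded Lie algebras and pseudo-groups}, J. Math. Kyoto Univ. \textbf{10} (1970), 1--82.

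\end{thebibliography}

\end{document}
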